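\documentclass[11pt]{amsart}

\title{Geometrization of Riemannian foliations of codimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{ppr}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{crly}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\G}{\mathcal{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\begin{abstract}
We determine when Thurston's geometrization holds for the transverse structure of a transversely oriented Riemannian foliation of codimension three on a closed manifold. Suppose that some leaf is not closed and that the holonomy pseudogroup is developable. Apart from one explicit family, the closure of the pseudogroup either has a locally homogeneous metric or splits along spheres into spherical pieces. We show that the members of the exceptional family carry neither a locally homogeneous metric nor a Ricci soliton.
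\end{abstract}

\maketitle

\section{Introduction}

A closed orientable $3$-orbifold that is covered by a manifold can be cut, along spherical and Euclidean suborbifolds, into pieces with locally homogeneous metrics \cite{perelman,blp,kleiner}. Closed orbifolds are the leaf spaces of Riemannian foliations of closed manifolds whose leaves are all closed. For a general Riemannian foliation, the transverse geometry is recorded by the closure of the holonomy pseudogroup. Its germs form a closed Riemannian groupoid, whose space of orbits is the space of leaf closures. The problem considered in this paper is whether these groupoids can be geometrized in dimension three.

Several special cases are understood. For codimension two, see Carri\`ere \cite{carriere} and Haefliger \cite{haefliger}. In codimension three, Almeida and Molino \cite{almeida} described the Riemannian flows on closed $4$-manifolds, and Haefliger and Salem \cite{haefligersalem} studied foliations of simply connected manifolds. Lovri\'c, Min-Oo and Ruh \cite{lovric} deformed transverse metrics of positive Ricci curvature to constant curvature. Lott \cite{lott} analyzed the groupoids that arise as blowdown limits of three-dimensional Ricci flows. We make no assumption on the dimension of the leaves, the fundamental group, the curvature or the structural Lie algebra.

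Call a groupoid \emph{geometric} if it has an invariant locally homogeneous metric, and \emph{spherical} if it has an invariant metric of constant positive curvature. Nonunimodular Lie groups are allowed as models. A groupoid is \emph{developable} if it is equivalent to the groupoid of germs of a group acting on a manifold.

One family has no counterpart among orbifolds. Let $W=\widetilde W/\pi$ be a closed hyperbolic $2$-orbifold, with orientation character $w:\pi\to\{\pm1\}$. Let $\Theta\in H^1(W;\R)$ be nonzero. The transformations
\begin{equation}\label{exceptional}
(y,s)\longmapsto\bigl(\gamma y,\ w(\gamma)e^{-\Theta(\gamma)}s+c\bigr),\qquad \gamma\in\pi,\quad c\in\R,
\end{equation}
of $\widetilde W\times\R$ define a closed Riemannian groupoid. We call it \emph{exceptional}.

\begin{thm}\label{main}
Suppose $\G$ is an oriented closed Riemannian groupoid of dimension three with compact connected space of orbits, and suppose $\G$ is not an orbifold. Then at least one of the following holds.
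\begin{enumerate}
\item $\G$ is geometric.
\item Cutting $\G$ along finitely many disjoint invariant $2$-spheres and capping off with balls gives a disjoint union of spherical groupoids.
\item $\G$ is equivalent to an exceptional groupoid.
\item $\G$ is not developable.
\end{enumerate}
\end{thm}

In particular, tori are never needed. Case (4) is the analogue of a bad orbifold. It is needed only for three explicit families, which appear in Propositions \ref{singular}, \ref{seifert} and \ref{zeros}.

The exceptional family cannot be removed from the statement, even if one admits all Ricci solitons as model geometries. We say that $g$ is \emph{locally a Ricci soliton} if there is a constant $\epsilon$ such that
\begin{equation}\label{soliton}
\Ric+\tfrac12\mathcal L_Yg+\tfrac{\epsilon}{2}g=0
\end{equation}
has a solution $Y$ near each point. The field $Y$ need not be invariant or a gradient.

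\begin{thm}\label{nogeometry}
No invariant metric on an exceptional groupoid is locally homogeneous or locally a Ricci soliton. Exceptional groupoids occur as the closures of holonomy pseudogroups of Riemannian flows on closed $4$-manifolds.
\end{thm}

Together with the geometrization of orbifolds, these theorems settle the problem for all oriented developable groupoids with compact space of orbits. For taut foliations, meaning those whose leaves are minimal for some metric, the answer is simpler.

\begin{crly}\label{taut}
Let $\mathcal F$ be a taut, transversely oriented Riemannian foliation of codimension three on a closed connected manifold. If $\mathcal F$ has no compact leaf and its holonomy pseudogroup is developable, then $\mathcal F$ has a locally homogeneous transverse metric.
\end{crly}

The proof of Theorem \ref{main} is organized by the codimension of the orbits. It follows the pattern of the classical work on compact group actions by Mostert \cite{mostert} and Raymond \cite{raymond}, and on Seifert fibrations \cite{scott}. The difference is that the symmetries are only local, and their monodromy need not preserve a lattice or a volume. For Theorem \ref{nogeometry} we use Hilaire's extension \cite{hilaire} of Perelman's weighted calculus \cite{perelman}, in which a closed one-form replaces the differential of the potential. Rigidity of the same type for expanding solitons with unimodular monodromy is due to Lott \cite{lott}.

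Section 2 contains the facts that we need about groupoids. In Section 3 we treat orbits of codimension one, and in Section 4 orbits of codimension two. Theorem \ref{main} and Corollary \ref{taut} are proved at the end of Section 4. Section 5 is about the exceptional groupoids.

\section{Closed Riemannian groupoids}

\subsection{Definitions and local structure}\label{local}
Our references are \cite{haefliger,salem}. A pseudogroup of local isometries of a Riemannian manifold $(M,g)$ is \emph{complete} if any two points have neighborhoods $U$ and $V$ such that every germ of the pseudogroup from $U$ to $V$ extends to an element defined on $U$. It is \emph{closed} if it is also closed in the $C^1$ topology. The germs of such a pseudogroup, which we call arrows, form a \emph{closed Riemannian groupoid} $\G$. We write $W=M/\G$ and consider $\G$ up to equivalence of pseudogroups.

The holonomy pseudogroup of a Riemannian foliation of a closed manifold is complete. Its closure is a closed Riemannian groupoid with the same invariant tensors, and $W$ is the space of leaf closures.

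From now on $\dim M=3$, the arrows preserve an orientation, and $W$ is compact and connected. We use the following results of Salem and Haefliger.
\begin{enumerate}
\item There is an invariant locally constant sheaf $\g$ of Lie algebras of Killing fields. Its local flows belong to the pseudogroup and give all the elements near the identity. The orbits are closed submanifolds whose tangent spaces are spanned by $\g$. The groupoid is an orbifold exactly when $\g=0$.
\item The isotropy group $K_x$ is a compact subgroup of $SO(T_xM)$. Its Lie algebra consists of the elements of $\g$ vanishing at $x$. If $\nu_x$ is the normal space of the orbit, then every arrow between two points of a small disc in $\exp(\nu_x)$ comes from $K_x$. Thus $W$ is locally $\nu_x/K_x$.
\item Arrows can be continued along $\G$-paths, that is, along sequences of paths in $M$ joined by arrows. Geodesics extend for all time as $\G$-paths.
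\end{enumerate}
Let $d$ be the smallest codimension of an orbit. By (2) and the principal orbit theorem, the orbits of codimension $d$ fill an open dense set.

We will also use an elementary observation. If $X\neq0$ and $fX$ are both Killing fields, then the symmetric product of $df$ and $X^\flat$ vanishes. So $f$ is locally constant.

\subsection{An obstruction to developability}
At a zero of a nontrivial Killing field, the linearized flow is a rotation. We call the absolute value of its angular velocity the \emph{speed} of the field at that zero.

Suppose that $\G$ is developable. After passing to the universal cover of a component, we can realize $\G$ by a group of isometries of a simply connected manifold $\widetilde M$. The action is cocompact, so $\widetilde M$ is complete. Hence $\g$ becomes an algebra of complete Killing fields on $\widetilde M$.

\begin{lma}\label{speed}
Suppose $\G$ is developable. If a nonzero section of $\g$, continued along a $\G$-path, vanishes at both ends, then it has the same speed at both ends.
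\end{lma}
\begin{proof}
Lift the path to $\widetilde M$. An isometry of $\widetilde M$ is determined by its $1$-jet at a point. So if a Killing field has a zero of speed $a$, the least period of its flow is $2\pi/a$. This does not depend on the zero.
\end{proof}

\subsection{Cutting and capping}
Let $K$ be $SO(2)$ or its normalizer $O(2)$ in $SO(3)$. An \emph{invariant $2$-sphere} is an invariant hypersurface with a neighborhood equivalent to the action of $K$ on $S^2\times(-1,1)$, trivial on the second factor. After cutting along it, we \emph{cap off} each side by attaching the linear action of $K$ on the $3$-ball.

\section{Orbits of codimension one}

In this section $d=1$. Then $W$ is a circle or an interval.

\subsection{The possible Lie algebras}
A Killing field that vanishes on a hypersurface is zero. So $\g$ restricts injectively to each two-dimensional orbit. Such an orbit is a locally homogeneous surface and has constant curvature. The transitive algebras of Killing fields on these surfaces are
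\[
\mathfrak{so}(3),\qquad \R^2,\quad\mathfrak e(2),\qquad \mathfrak{aff}(\R),\quad\mathfrak{sl}_2(\R).
\]
Call an orbit \emph{singular} if its dimension is less than two. At a point $x$ of a singular orbit, the identity component $K_x^0$ is transitive on the unit sphere of $\nu_x$. If $\dim\nu_x=3$, then $\g=\mathfrak{so}(3)$. If $\dim\nu_x=2$, then $K_x^0=SO(2)$ and $\dim\g=2$. In the latter case the circle acts on the plane $\g$ with a nonzero fixed vector, hence trivially, and so $\g=\R^2$.

Choose a unit speed geodesic $c(t)$, $t\in\R$, orthogonal to the orbits. By adding a chart along it, we may treat $c$ as a curve in $M$ and trivialize $\g$ along $c$. Its projection identifies $W$ with $\R/D$, where $D$ is an infinite cyclic or infinite dihedral group of isometries. The function $t$ extends locally to be constant on orbits, and $dt^2$ is an invariant tensor away from the singular orbits.

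\subsection{Metrics from families of inner products}\label{families}
Suppose $\g$ is $\R^2$ or $\mathfrak e(2)$, and let $\fa\cong\R^2$ be the ideal of translations. An arrow between nonsingular points $c(t_0)$ and $c(t_1)$ sends $\dot c(t_0)$ to $\pm\dot c(t_1)$. Continuing it along $c$ gives a pair
\[
(\tau,A)\in D\times GL(\fa).
\]
These pairs form a group $\Pi$ that maps onto $D$. The kernel $K$ is the image of the principal isotropy group, so it is compact. Since arrows preserve orientation, $\det A>0$ exactly when $\tau$ is a translation.

Let $Q(t)$ be a smooth $\Pi$-equivariant family of inner products on $\fa$, defined at the nonsingular times. In the coordinates $(t,a)\mapsto\exp(a)c(t)$, the formula
\begin{equation}\label{Qmetric}
dt^2+Q(t)
\end{equation}
defines a metric near $c$. By equivariance, it extends to an invariant metric on the union of the nonsingular orbits. If $Q(t)$ is an orbit of a one-parameter subgroup of $GL(\fa)$, then (\ref{Qmetric}) is locally a left-invariant metric on a group $\R^2\rtimes\R$.

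\subsection{Construction of the metrics}

\begin{ppr}\label{nonsingular}
If $d=1$ and there are no singular orbits, then $\G$ is geometric.
\end{ppr}
\begin{proof}
Suppose $\g$ is $\mathfrak{so}(3)$ or $\mathfrak{sl}_2(\R)$. Rescale the metric on each orbit to a metric $h$ of curvature $\pm1$, and keep the unit normal unchanged. The normal flow commutes with $\g$, and a $\g$-invariant metric on an orbit is unique up to scale. So the normal flow preserves $h$. The invariant metric $dt^2+h$ is locally $\R\times S^2$ or $\R\times H^2$.

Suppose $\g=\mathfrak{aff}(\R)$. Let $\mathcal H$ be the set of inner products on $\g$ having an orthonormal basis with $[E_1,E_2]=E_2$. The group $\mathrm{Aut}(\g)$ is transitive on $\mathcal H$, with stabilizers of order two. So $\mathcal H$ is a surface with an $\mathrm{Aut}(\g)$-invariant metric. Rescale the orbit metrics to metrics $h$ of curvature $-1$. Evaluating $h_x$ on Killing fields gives a point $P(x)\in\mathcal H$. The locally defined map $P$ is equivariant. It is a local diffeomorphism on each orbit, because $\mathrm{ad}:\g\to\mathrm{Der}(\g)$ is an isomorphism. The pullback by $(t,P)$ of the product metric on $\R\times\mathcal H$ is therefore invariant and locally homogeneous.

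In the remaining cases we use Subsection \ref{families}. Assume first that $D$ is cyclic. Then $\Pi$ is generated by $K$ and a pair $(\tau,A)$ with $\tau(t)=t+\ell$ and $\det A>0$.
\begin{itemize}
\item If $K\not\subset\{\pm1\}$, then $K$ preserves an inner product $Q_0$ that is unique up to scale. Since $A$ normalizes $K$, the family $Q(t)=e^{kt}Q_0$ is equivariant for a suitable $k$.
\item If $K\subset\{\pm1\}$, write $A=\pm\exp(\ell B)$, as is possible for every real $2\times2$ matrix of positive determinant. Then $Q(t)=\exp(tB)_*Q_0$ is equivariant for any $Q_0$.
\end{itemize}

Now assume that $D$ is generated by the reflections in $t_0$ and $t_1$. Lift them to $\Pi$, with linear parts $A_0$ and $A_1$. Each $A_i$ comes from a compact isotropy group and has negative determinant. It therefore acts on the hyperbolic plane of unimodular inner products as the reflection in a line $l_i$.

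If $K\not\subset\{\pm1\}$, its unique fixed point in this plane is fixed by $\Pi$, and we take $Q$ constant. We do the same if $K\subset\{\pm1\}$ and $l_0$ meets $l_1$. Otherwise some geodesic or horocycle meets both lines orthogonally. Parametrize it at constant speed by $Q(t)$, with $Q(t_i)\in l_i$. This family is equivariant and is an orbit of a one-parameter subgroup of $SL(\fa)$.
\end{proof}

If there are singular orbits, we normalize $c$ so that two consecutive singular times are $0$ and $L$. When $\g=\R^2$, let $v_0,v_1\in\g$ vanish with speed one at $c(0)$ and $c(L)$ respectively. Each is unique up to sign.

\begin{ppr}\label{singular}
Suppose $d=1$ and there is a singular orbit. If $\g=\R^2$ and $v_1=\lambda v_0$ with $|\lambda|\neq1$, then $\G$ is not developable. In all other cases it has an invariant metric locally isometric to a round $S^3$ or to $S^2\times\R$.
\end{ppr}
\begin{proof}
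The first statement follows from Lemma \ref{speed}.

The segment $c([0,L])$ meets every orbit. Two of its points lie on the same orbit only if their parameters are equal or are exchanged by $t\mapsto L-t$.

If $\g=\mathfrak{so}(3)$, let $h$ be the curvature one metric on the orbits, and take
\[
dt^2+r^2\sin^2(t/r)\,h,\qquad r=L/\pi.
\]
This metric is invariant and round. It is smooth in normal coordinates at the singular points.

Let $\g=\R^2$. The principal isotropy group is finite, so the stabilizer $\Pi_0$ of $[0,L]$ in $\Pi$ is finite. Its elements preserve $\pm v_0$ and $\pm v_1$, or exchange them if they reverse the segment. If $v_0$ and $v_1$ are independent, set
\[
Q(t)(av_0+bv_1)=r^2\bigl(a^2\sin^2(t/r)+b^2\cos^2(t/r)\bigr),\qquad r=2L/\pi.
\]
If $v_1=\pm v_0$, choose a $\Pi_0$-invariant complement $\R v$ to $\R v_0$ and set
\[
Q(t)(av_0+bv)=r^2a^2\sin^2(t/r)+b^2,\qquad r=L/\pi.
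\]
Both families are $\Pi_0$-equivariant on $(0,L)$. The resulting metrics (\ref{Qmetric}) are locally $S^3$ and $S^2\times\R$ respectively.

To check smoothness at $x=c(0)$, let $v'$ denote $v_1$ in the first case and $v$ in the second. Use the coordinates
\[
(z,\zeta)\longmapsto\exp(zv')\exp_x(\zeta),\qquad z\in\R,\quad\zeta=te^{i\vartheta}\in\nu_x.
\]
Here $v_0=\pm\partial_\vartheta$ and $v'=\partial_z$, and the rays are the normal geodesics. So the new metric takes the standard polar form of the model and extends smoothly. The same argument applies at $c(L)$. Invariance at the singular points follows by continuity.
\end{proof}

\section{Orbits of codimension two}

In this section $d=2$. By the observation in Subsection \ref{local}, $\g$ has rank one. We write $X$ for a local generator. It is unique up to a constant factor.

\subsection{The case where $X$ has no zeros}\label{nozeros}
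The isotropy groups are now finite. They act faithfully on the normal planes, since they preserve orientation. So $W$ is a closed $2$-orbifold, with local transversals as charts.

An arrow that induces the identity germ on the transversal belongs to the flow of $X$. Indeed, after composing with that flow, it fixes a point and acts trivially on the normal plane. Hence $\g$ descends to a flat line bundle on $W$. The signs of its holonomy are given by the orientation character.

Every invariant metric has the local form
\begin{equation}\label{KK}
g=g_W+e^{2u}\eta^2,\qquad e^u=|X|,\quad\eta(X)=1.
\end{equation}
Here $g_W$ is a metric on $W$, and $\eta\otimes X$ is an invariant $\g$-valued one-form, which we call the \emph{connection}. The metric $g_W$, the fiber metric on $\g$ and the connection can be chosen independently. The local isometry type of (\ref{KK}) depends only on $g_W$, $u$ and $d\eta$, because connections with the same curvature differ locally by a change of the flow parameter.

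The form $du$ is defined on all of $W$. Its class $\Theta\in H^1(W;\R)$ vanishes exactly when the holonomy of $\g$ lies in $\{\pm1\}$. This is the mean curvature class of \cite{hilaire}. Changing the fiber metric realizes any representative of $\Theta$.

The curvature $d\eta\otimes X$ defines a class $\mathbf e\in H^2(W;\g)$. Adding a $\g$-valued one-form on $W$ to the connection realizes any representative of $\mathbf e$. By Poincar\'e duality,
\begin{equation}\label{duality}
H^2(W;\g)\cong\begin{cases}\R&\text{if }\Theta=0,\\0&\text{if }\Theta\neq0.\end{cases}
\end{equation}

Recall from \cite{scott} that a closed $2$-orbifold either has a metric of constant curvature or is \emph{bad}. The bad ones are the spheres $S^2(p,q)$ with cone orders $p\neq q$, where order $1$ is allowed, and their quotients by a reflection fixing both cone points.

\begin{ppr}\label{seifert}
Suppose $d=2$ and $X$ has no zeros. If $W$ is bad and $\mathbf e=0$, then $\G$ is not developable. If $W$ is hyperbolic and $\Theta\neq0$, then $\G$ is exceptional. In all other cases $\G$ is geometric.
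\end{ppr}
\begin{proof}
Suppose $\Theta\neq0$. Then $W$ has infinite fundamental group, so it is Euclidean or hyperbolic. By (\ref{duality}) we may take $d\eta=0$, and locally $\eta=ds$.

If $W$ is Euclidean, take $g_W$ flat and $du$ parallel. Locally
\[
g=dy_1^2+dy_2^2+e^{2ky_2}ds^2,
\]
which is $\R\times H^2$. If $W$ is hyperbolic, use charts of $\widetilde W$ together with $s$ as coordinates. The arrows preserve the connection, so they have the form (\ref{exceptional}). Every $\gamma$ occurs by the definition of $W$, and every $c$ occurs because of the flow of $X$. These coordinates give an equivalence with the exceptional groupoid.

Suppose $\Theta=0$, so that $X$ can be chosen globally up to sign. If $W$ is not bad, take $g_W$ of constant curvature and $u=0$. By (\ref{duality}) we can make $d\eta$ a constant multiple of the area form. Every orientation-preserving local isometry of $g_W$ then lifts, so $g$ is locally homogeneous.

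Now let $W$ be $S^2(p,q)$ or its quotient, with $\mathbf e\neq0$. On the round sphere
\[
dt^2+\cos^2t\,d\vartheta_1^2+\sin^2t\,d\vartheta_2^2,\qquad 0\le t\le\pi/2,
\]
consider the Killing field $p\,\partial_{\vartheta_1}+q\,\partial_{\vartheta_2}$. With $\varphi=q\vartheta_1-p\vartheta_2$, its local data are
\begin{gather*}
e^{2u}=p^2\cos^2t+q^2\sin^2t,\qquad
g_W=dt^2+e^{-2u}\cos^2t\,\sin^2t\,d\varphi^2,\\
d\eta=\omega:=-d\Bigl(\frac qp\,e^{-2u}\sin^2t\Bigr)\wedge d\varphi.
\end{gather*}
Give $\varphi$ the period $2\pi$. These formulas then define smooth data on $S^2(p,q)$, and $|\int\omega|=2\pi/(pq)$. They descend to the quotient by $\varphi\mapsto-\varphi$ when $\omega$ is regarded as a form with values in the orientation bundle.

Since $\mathbf e\neq0$, we can multiply our generator $X$ by a constant so that $\omega\otimes X$ represents $\mathbf e$. Choose a connection with this curvature. With the above $g_W$ and $u$, the metric (\ref{KK}) is locally round.

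Finally, suppose $\mathbf e=0$ and $\G$ is developable. Take $d\eta=0$. On $\widetilde M$ we have $\eta=ds$ for a function $s$ with $X(s)=1$. Since $X$ is complete, $\widetilde M\cong s^{-1}(0)\times\R$. The orbifold $W$ is then the quotient of the surface $s^{-1}(0)$ by the induced action, so it is not bad.
\end{proof}

\subsection{The case where $X$ has zeros}
The zero set of $X$ is a union of geodesics, and the isotropy group at a zero is $SO(2)$ or $O(2)$. Use Fermi coordinates $(z,te^{i\vartheta})$ around these geodesics, with $z$ the arc length and $\vartheta$ measured in a parallel frame. Near the zero set, the arrows have the form
\[
(z,t,\vartheta)\longmapsto(\pm z+c_1,\ t,\ \pm\vartheta+c_2),
\]
with equal signs. The charts $(z,t)$ make $W$ a compact $2$-orbifold with nonempty boundary $\{t=0\}$. Mirror points of $W$ are not counted as boundary.

Call $\G$ \emph{balanced} if $X$ can be chosen globally up to sign, invariantly, with speed one at every zero.

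Conversely, a compact $2$-orbifold $W$ with collared boundary determines a groupoid $\mathcal S(W)$. Over an oriented chart $U$, its space of units is $U\times S^1$ with the circles over $\partial U$ collapsed to points. Its arrows are the germs of
\begin{equation}\label{standard}
(y,\vartheta)\longmapsto(\phi(y),\pm\vartheta+c),
\end{equation}
where $\phi$ is a change of charts and the sign is that of $\det d\phi$.

\begin{ppr}\label{zeros}
Suppose $d=2$ and $X$ has zeros. If $\G$ is not balanced, it is not developable. If it is balanced, it is equivalent to $\mathcal S(W)$ and satisfies conclusion (2) of Theorem \ref{main}.
\end{ppr}
\begin{proof}
Suppose $\G$ is developable, and normalize $X$ to have speed one at some zero. By Lemma \ref{speed}, every continuation of $X$ to a zero has speed one. Applying this to loops shows that the holonomy is $\pm1$. So $\G$ is balanced.

Assume now that $\G$ is balanced. Using a partition of unity on $W$, choose a connection $\eta$ over the interior that equals $d\vartheta$ near the zero set. Its curvature is a compactly supported form with values in the orientation bundle.

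Let $\chi(t)$ be a cutoff function supported in the collar and equal to $1$ near the boundary. With the boundary orientation, $\chi\,dz$ is a one-form with values in the orientation bundle, and $\int_Wd(\chi\,dz)\neq0$. Adding a multiple $k\chi\,dz$ to $\eta$ makes the integral of the curvature vanish. By Poincar\'e duality, the curvature is then the differential of a compactly supported form. Subtracting that form gives a flat connection equal to $d\vartheta+k\,dz$ near the zero set.

The charts of $W$ and the local primitives of this connection give local diffeomorphisms from $M$ to the units of $\mathcal S(W)$. They are smooth at the zero set, where they have the form $(z,\zeta)\mapsto(z,e^{i(kz+c)}\zeta)$. The arrows of $\G$ preserve the connection up to sign, so they become maps (\ref{standard}). All these maps occur, as in the preceding proof. Thus $\G$ is equivalent to $\mathcal S(W)$.

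Since $\partial W\neq\emptyset$, we can cut $W$ into pieces $D^2/G_i$, with $G_i\subset O(2)$ finite, along finitely many disjoint arcs. First join an interior point of every mirror edge or mirror circle to $\partial W$. After these cuts, each connected part of the mirror locus has at most one corner. Then use arcs with both ends on the boundary to reduce the underlying surface to discs, each containing at most one cone point or one connected part of the mirror locus, but not both. We take all arcs orthogonal to the boundary and to the mirrors, and slide their boundary endpoints off the earlier cuts.

In $\mathcal S(W)$, each arc gives an invariant $2$-sphere. The group is $SO(2)$ if both ends lie on $\partial W$, and $O(2)$ if one end lies on a mirror. Capping off attaches a half-disc, respectively a quarter-disc, to the space of orbits. The capped pieces are therefore the groupoids $\mathcal S(D^2/G_i)$. Each is equivalent to the action of
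\[
\{(A,B)\in G_i\times O(2):\det A=\det B\}
\]
on the unit sphere of $\R^2\oplus\R^2$, so it is spherical.
\end{proof}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{taut}}
If $\G$ is not an orbifold, then $\g\neq0$ and $d\le2$. If $d=0$, then $W$ is a point and the given metric is locally homogeneous. The case $d=1$ is covered by Propositions \ref{nonsingular} and \ref{singular}. The case $d=2$ is covered by Propositions \ref{seifert} and \ref{zeros}. This proves Theorem \ref{main}.

For the corollary, let $\G$ be the closure of the holonomy pseudogroup. It is developable: take the closure of the developing group in the isometry group. Since no leaf is compact, no orbit is discrete. Hence $\g\neq0$, and Proposition \ref{zeros} does not apply. So $\G$ is geometric or exceptional.

A taut, transversely oriented Riemannian foliation of a closed manifold has nonzero basic cohomology in the top degree \cite{masa}. For the metric (\ref{KK}), an invariant vector field $U$ with projection $\overline U$ satisfies
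\begin{equation}\label{divergence}
\dv U=\dv_W\overline U+du(\overline U).
\end{equation}
The top basic cohomology is the cokernel of this operator, which is $H^2(W;\g^*)$. By Poincar\'e duality it vanishes when $\Theta\neq0$. So $\G$ is not exceptional. \qed

\section{The exceptional groupoids}

We first recall a standard construction of non-taut flows; compare \cite{carriere,almeida}.

\begin{exam}\label{flows}
Let $\Sigma$ be a closed oriented surface of genus at least two, and let $n:\pi_1\Sigma\to\mathbb Z$ be onto. Let $A\in SL_2(\mathbb Z)$ have eigenvalues $\lambda>1$ and $\lambda^{-1}$. Form the $T^2$-bundle over $\Sigma$ with monodromy $A^{n(\gamma)}$, and foliate its fibers by the $\lambda$-eigenlines.

The holonomy pseudogroup is generated on $\widetilde\Sigma\times\R$ by a dense group of translations of $\R$ and the maps $(y,s)\mapsto(\gamma y,\lambda^{-n(\gamma)}s)$. It preserves $g_\Sigma+e^{2u}ds^2$ whenever $u(\gamma y)=u(y)+n(\gamma)\log\lambda$. Its closure is (\ref{exceptional}) with $\Theta=n\log\lambda$.
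\end{exam}

For the rest of the section, $g$ is a metric on $\widetilde W\times\R$ invariant under (\ref{exceptional}), and $X=\partial_s$. Passing to a subgroup of finite index, we may assume that $W$ is a closed oriented surface with $\chi(W)<0$. We still have $\Theta\neq0$.

\subsection{Local Killing fields}

\begin{lma}\label{killing}
If $g$ is real analytic, then every local Killing field is a constant multiple of $X$.
\end{lma}
\begin{proof}
On a simply connected analytic Riemannian manifold, local Killing fields extend globally \cite{nomizu}. Let $\mathfrak i$ be the Lie algebra that they form, and suppose $\mathfrak i\neq\R X$.

Some isometry sends $X$ to $\lambda X$ with $\lambda>1$. So $\mathrm{ad}\,X$ is conjugate to $\lambda\,\mathrm{ad}\,X$, and is therefore nilpotent. It has a nonzero kernel on $\mathfrak i/\R X$. Thus the normalizer $\mathfrak n$ of $\R X$ is larger than $\R X$.

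Let $Y\in\mathfrak n$, with $[Y,X]=cX$. Then $Y$ projects to a Killing field $\overline Y$ of $\widetilde W$, which is zero only if $Y\in\R X$. From $Y|X|^2=2c|X|^2$ we get $du(\overline Y)=c$. The form $du$ has a zero because $\chi(W)\neq0$. So $c=0$.

On the nonempty open set where $du\neq0$, all the fields $\overline Y$ are therefore tangent to the level curves of $u$. By the observation in Subsection \ref{local}, they span a one-dimensional space. This space is preserved by $\pi_1W$. It defines a line field on $W$ whose singularities are the zeros of a Killing field, so they are isolated and have index $1$. This contradicts $\chi(W)<0$.
\end{proof}

Locally homogeneous metrics are analytic. By the lemma, $g$ is not locally homogeneous.

\subsection{Weighted identities}
Write $g$ in the form (\ref{KK}). Put $E=e^{-u}X$, and define a function $b$ on $W$ by $e^ud\eta=2b\,dA$. We have $\nabla_EE=-\nabla u$ and $\dv E=0$. If $K_W$ is the Gauss curvature and $\Ric^H$ is the horizontal part of the Ricci tensor, O'Neill's formulas give
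\begin{align}
\Ric(E,E)&=2b^2-\Delta_Wu-|du|^2,\notag\\
\Ric^H&=(K_W-2b^2)g_W-\nabla_W^2u-du\otimes du,\label{oneill}\\
R&=2K_W-2b^2-2\Delta_Wu-2|du|^2.\notag
\end{align}

For $f\in C^\infty(W)$, set
\[
\theta=du+df,\qquad dm=e^{-f}dA,\qquad S=\Ric+\nabla\theta,\qquad\dv_\theta=\dv-\iota_{\theta^\sharp}.
\]
The tensor $S$ governs the first variation of the $\mathcal F$-functional of \cite[Section 5]{hilaire}. In our situation, the integration by parts formula of \cite[Section 2]{hilaire} says that
\begin{equation}\label{parts}
\int_W\dv_\theta U\,dm=0
\end{equation}
for every invariant vector field $U$. This also follows directly from (\ref{divergence}).

Since $\theta$ is closed, the contracted Bianchi identity gives
\begin{equation}\label{bianchi}
\dv_\theta S=\tfrac12\,dP,\qquad P=R+2\dv\theta-|\theta|^2.
\end{equation}
With $\Delta_f=\Delta_W-\langle\nabla f,\nabla\,\cdot\,\rangle$, the formulas (\ref{oneill}) become
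\begin{equation}\label{Sparts}
\begin{split}
S(E,E)&=2b^2-\Delta_fu,\\
S^H&=(K_W-2b^2)g_W-du\otimes du+\nabla_W^2f.
\end{split}
\end{equation}
Finally, $X$ is a Killing field and $\theta(X)=0$. So $\nabla^i\nabla_iX_j=-R_{jk}X^k$ and $X^k\nabla_j\theta_k=\theta^i\nabla_iX_j$. Hence
\begin{equation}\label{SX}
S_{jk}X^k=-(\nabla^i-\theta^i)\nabla_iX_j.
\end{equation}

\subsection{Nonexistence of solitons}

\begin{ppr}\label{nosoliton}
The metric $g$ is not locally a Ricci soliton.
\end{ppr}
\begin{proof}
Suppose (\ref{soliton}) holds locally. It implies $\Delta Y+\Ric(Y)=0$, and the two equations form an elliptic system in harmonic coordinates. So $g$ is analytic \cite{ivey}. By Lemma \ref{killing}, two local solutions $Y$ differ by a constant multiple of $X$. Arrows carry solutions to solutions. Hence the horizontal part of $Y$ is invariant and defines a vector field $\overline Y$ on $W$.

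We first show that $\epsilon>0$. Taking the variation of the scalar curvature in the direction $-2\Ric=\mathcal L_Yg+\epsilon g$ gives
\[
\Delta R-Y(R)+2|\Ric|^2+\epsilon R=0.
\]
By (\ref{oneill}) and the Gauss--Bonnet theorem, $\int_WR\,dA<0$. At a minimum of $R$ we therefore have $R<0$ and $\epsilon R\le-2|\Ric|^2<0$. So $\epsilon>0$.

Next we choose $f$. The operator $\Delta_W-(\overline Y-\nabla u)$ annihilates constants. By the Krein--Rutman theorem, its adjoint annihilates a positive function $e^{-f}$. This means that $Z=\overline Y-\nabla u-\nabla f$ satisfies
\begin{equation}\label{divfree}
\dv_W(e^{-f}Z)=0.
\end{equation}
We normalize $f$ so that $\int_Wdm=1$.

Let $\widehat Z$ be the horizontal lift of $Z$. Locally $Y-\theta^\sharp=\widehat Z+\psi X$ for a function $\psi$. The field $\psi X$ is determined up to constant multiples of $X$, so the tensors $X\otimes d\psi$ and $\nabla X\otimes d\psi$ are globally defined and invariant. The soliton equation reads
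\begin{equation}\label{rewritten}
S+h+\tfrac\epsilon2g=0,\qquad h=\tfrac12\mathcal L_{\widehat Z+\psi X}\,g.
\end{equation}

We claim that $\int_W\langle S,h\rangle\,dm=0$. By (\ref{parts}), (\ref{bianchi}) and (\ref{divfree}),
\[
\int_W\langle S,\nabla\widehat Z\rangle\,dm=-\frac12\int_WZ(P)\,dm=0.
\]
Since $\nabla X$ is skew, (\ref{SX}) gives
\[
\langle S,\nabla(\psi X)\rangle=S(X,\nabla\psi)=-(\nabla^i-\theta^i)\bigl(\nabla_iX_j\,\nabla^j\psi\bigr).
\]
The field in the last parentheses is invariant, so this term integrates to zero by (\ref{parts}). The claim follows.

Put $\kappa=\int_Wh(E,E)\,dm$. The horizontal trace of $h$ is $\dv_WZ=Z(f)$, which has integral zero by (\ref{divfree}). So $\int_W\operatorname{tr}h\,dm=\kappa$. Now pair (\ref{rewritten}) with $h$ and with $E\otimes E$, and integrate. Using the claim and (\ref{Sparts}), we obtain
\[
\int_W|h|^2\,dm=-\frac{\epsilon\kappa}{2},\qquad -\kappa=\frac\epsilon2+2\int_Wb^2\,dm.
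\]
In particular $-\kappa\ge\epsilon/2>0$, and
\[
\kappa^2\le\int_Wh(E,E)^2\,dm\le\int_W|h|^2\,dm=\frac\epsilon2|\kappa|\le\kappa^2.
\]
Equality holds throughout. Therefore $b=0$ and $h=-\frac\epsilon2E^\flat\otimes E^\flat$. Equivalently,
\begin{equation}\label{Sfinal}
S=-\tfrac\epsilon2\bigl(g-E^\flat\otimes E^\flat\bigr).
\end{equation}
In particular $\Delta_fu=0$, by (\ref{Sparts}).

From (\ref{Sfinal}) we get $\dv_\theta S=\frac\epsilon2(\theta-du)=\frac\epsilon2df$. So $P-\epsilon f$ is constant, by (\ref{bianchi}). On the other hand,
\[
P=\operatorname{tr}S+\dv_\theta\theta=-\epsilon+\Delta_fu+\Delta_ff=-\epsilon+\Delta_ff.
\]
Thus $\Delta_ff-\epsilon f$ is constant. Since $\epsilon>0$, comparing a maximum and a minimum of $f$ shows that $f$ is constant.

The horizontal part of (\ref{Sfinal}) is now
\[
du\otimes du=\bigl(K_W+\tfrac\epsilon2\bigr)g_W.
\]
The left side has rank at most one, so both sides vanish. Hence $du=0$, which contradicts $\Theta\neq0$.
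\end{proof}

Example \ref{flows}, Lemma \ref{killing} and Proposition \ref{nosoliton} together prove Theorem \ref{nogeometry}.

\end{document}
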